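\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Periodic Solutions of All Large Periods]{Periodic Solutions of All Large Periods\\
of Autonomous Newtonian Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

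\begin{abstract}
We consider the system $\ddot x=-V'(x)$, where $V'$ has finitely many zeros and is asymptotic to an
invertible linear map. Fura, Ratajczak and Rybicki obtained one non-stationary $T$-periodic solution when a
signed sum of indices is non-zero. We show that cancellations in this sum do not matter for large $T$.
Suppose that two equilibria have non-trivial critical groups, or that one such equilibrium has frequencies
different from those at infinity. Then the minimal periods of brake orbits fill an interval, and the number of
geometrically distinct non-stationary $T$-periodic solutions grows at least linearly in $T$. No
non-degeneracy or non-resonance of solutions is assumed. The condition is optimal in terms of these data, and
so is the linear rate. An example shows that the earlier theorem fails if the linear map at infinity is
singular.
\end{abstract}
\maketitle

\section{Introduction}

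This article concerns the non-stationary periodic solutions of the system
\begin{equation}\label{sys}
\ddot x=-V'(x),
\end{equation}
where $V\in C^2(\bR^n,\bR)$ satisfies the following standing assumptions:
\begin{enumerate}
\item[(V1)] $V'$ has finitely many zeros $p_1,\dots,p_q$, called equilibria;
\item[(V2)] $V'(x)=Ax+o(|x|)$ as $|x|\to\infty$, where $A$ is symmetric and invertible.
\end{enumerate}
Our aim is to decide, from the data at the equilibria and at infinity, when \eqref{sys} must have
non-stationary $T$-periodic solutions for every large $T$, and to count them.

The case of one equilibrium goes back to Amann and Zehnder \cite{AZ}. For several equilibria, Benci and
Fortunato \cite{BF} estimated the number of $T$-periodic solutions for large $T$, provided that $V$ is a
Morse function and that the solutions being counted are non-resonant. Fura, Ratajczak and Rybicki
\cite[Theorem 5.2.2]{FRR} removed both provisos, at the price of obtaining only one solution. Let $j_k(B,T)$
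be the number of eigenvalues of $B$ greater than $(2\pi k/T)^2$. Their hypothesis is that
\begin{equation}\label{frr}
\ind(-V',\infty)\,j_k(A,T)\ne\sum_{i=1}^q\ind(-V',p_i)\,j_k(V''(p_i),T)
\end{equation}
for some $k$ outside a finite set determined by the resonances. Here $\ind$ is the Brouwer index. Their degree
method was later carried over to symmetric systems, see for instance \cite{DKLW,FGR}. The two sides of
\eqref{frr} can agree for all $k$ and $T$, even for a Morse potential with several equilibria.

We replace \eqref{frr} with a condition that involves no sum. Call an equilibrium \emph{essential} if its
critical groups do not all vanish. This is the case if it is non-degenerate or, more generally, if its Brouwer
index is non-zero. The \emph{frequencies} of a symmetric matrix are the square roots of its positive
eigenvalues, counted with multiplicity. The condition is:
\begin{enumerate}
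\item[$(*)$] there are two essential equilibria, or there is an essential equilibrium $p$ such that the
frequencies of $V''(p)$ are not those of $A$.
\end{enumerate}
It holds as soon as \eqref{frr} holds for one pair $(k,T)$. Our main result, Theorem \ref{main}, says that
under $(*)$ the number of geometrically distinct non-stationary $T$-periodic solutions is bounded below by a
positive multiple of $T$ for \emph{all} large $T$. The solutions found are brake orbits, that is,
non-stationary periodic solutions which are even in time. If $(*)$ fails, then the data occurring in it are
those of the linear system $\ddot x=-Ax$, for which the conclusion is false.

Two limitations should be stated. First, the theorem concerns large periods. It does not replace \eqref{frr}
as a test for one prescribed $T$; for that problem we add a different test in Theorem \ref{cont}. Second,
\cite{FRR} allows $A$ to be singular and we do not. In that generality, however, the theorem of \cite{FRR} is
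false, see Example \ref{singular}.

Our result is an autonomous counterpart of a conjecture of Abbondandolo \cite{Ab}, by which an asymptotically
linear Hamiltonian diffeomorphism with an unnecessary fixed point has infinitely many periodic points. Partial
results in higher dimensions are due to G\"urel \cite{Gu}, Masci \cite{Ma} and Li \cite{Li}. They allow time
dependence, but they need a twist or non-degeneracy condition at the fixed points, and a Hamiltonian which is
quadratic outside a compact set or approaches a quadratic form rapidly. Neither is needed here.

The proof uses Morse theory on spaces of paths with free ends. If there are too few periodic solutions, then a
minimax value attached to infinity is monotone in the period, and hence eventually constant. We glue a cycle
realizing this value to a cycle coming from an essential equilibrium, and obtain a critical value which belongs
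to no equilibrium. Several ideas are borrowed. Filtered homology for two periods is compared in \cite{Gu,Ma}.
The minimax value is of the type introduced by Viterbo \cite{Vi}. Simultaneous recurrence of frequencies is
used as in Long and Zhu \cite{LZ}. Cycles are concatenated as in the Chas--Sullivan product, see \cite{GH}.

The article is organized as follows. Section \ref{prelim} collects the topological tools. In Section
\ref{action} we describe the action functional at infinity and near the equilibria. Section \ref{glue} is the
technical core, and ends with the gluing argument. The existence and continuation theorems are stated and
proved in Section \ref{results}. Section \ref{illu} contains examples.

\section{Preliminaries}\label{prelim}

We use singular homology and cohomology with coefficients in a field, which is arbitrary but fixed. The support
of a chain $\alpha$ is denoted by $|\alpha|$. For a finite-dimensional vector space $G$ we denote by $\iota_G$
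a generator of $H^{\dim G}(G,G\setminus 0)$. For a function $f$ we write $f^{<t}=\{f<t\}$ and
$f^{\le t}=\{f\le t\}$. The critical groups of an isolated critical point $p$ with $f(p)=a$ are
$$C_*(f,p)=H_*(f^{\le a},f^{\le a}\setminus\{p\}).$$
By excision they depend only on the germ of $f$ at $p$.

\begin{Definition}
An equilibrium $p$ is \emph{essential} if $C_*(-V,p)\ne0$ for some field.
\end{Definition}

The following results are classical, see \cite[Chapters I and II]{Ch} and \cite[Chapter 8]{MW}. We write (PS)
for the Palais--Smale condition.

\begin{Fact}\label{morse}
Let $f$ be a $C^2$ function on a Hilbert space whose gradient is a compact perturbation of the identity.
\begin{enumerate}
\item If $f$ satisfies (PS) and has no critical value in $[a,b]$, where $a<b$, then the inclusions
$f^{<a}\subset f^{\le a}\subset f^{<b}\subset f^{\le b}$ are homotopy equivalences.
\item Let $f$ satisfy (PS), let $a\in(a_-,a_+)$ be its only critical value in $[a_-,a_+]$, and let the critical
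set $K$ at level $a$ be finite. Then the inclusions induce isomorphisms
$$H_*(f^{\le a_+},f^{\le a_-})\leftarrow H_*(f^{\le a},f^{\le a_-})\rightarrow
H_*(f^{\le a},f^{\le a}\setminus K)=\bigoplus_{p\in K}C_*(f,p).$$
\item Let $p$ be a critical point of Morse index $\ell$, and let $\hat f$ be the Lyapunov--Schmidt reduction of
$f$ to $\ker f''(p)$. If $0$ is an isolated critical point of $\hat f$, then $p$ is isolated and
$C_k(f,p)\cong C_{k-\ell}(\hat f,0)$.
\item At an isolated critical point $p$ the space $C_*(f,p)$ is finite-dimensional, and the Leray--Schauder
index of $\nabla f$ equals $\sum_k(-1)^k\dim C_k(f,p)$.
\end{enumerate}
\end{Fact}

We also need a standard property of Thom classes.

\begin{Lemma}\label{slice}
Let $U_0\subset U_1$ be open subsets of a Hilbert space $X$. Let $g:X\to G$ be a continuous linear map to a
finite-dimensional space, and put $X_0=\ker g$. If $\xi\in H^*(U_1,U_0)$ vanishes on
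$(U_1\cap X_0,U_0\cap X_0)$, then
$$g^*\iota_G\smile\xi=0\quad\text{in }H^*\big(U_1,U_0\cup(U_1\setminus X_0)\big).$$
\end{Lemma}

\begin{proof}
Let $N_i$ be the set of those $u$ for which the segment from $u$ to its orthogonal projection on $X_0$ lies in
$U_i$. These sets are open, and $(N_1,N_0)$ deformation retracts onto $(U_1\cap X_0,U_0\cap X_0)$. Hence $\xi$
vanishes on $(N_1,N_0)$, and the product vanishes on $(N_1,N_0\cup(N_1\setminus X_0))$. Restriction to the last
pair is an isomorphism by excision.
\end{proof}

\section{The Action Functional}\label{action}

Write $\bR^n=Y\oplus Z$, where $Y$ and $Z$ are the positive and negative spectral subspaces of $A$, and put
$m=\dim Y$. The components of a point or a path are denoted by $y$ and $z$. Put
$W(x)=V(x)-\frac12\langle Ax,x\rangle$. By (V2), for every $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{W}
|W'(x)|\le\eta|x|+C_\eta,\qquad |W(x)|\le\eta|x|^2+C_\eta .
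\end{equation}
For $s>0$ define
$$E_s=H^1([0,s],\bR^n),\qquad \Phi_s(u)=\int_0^s\tfrac12|\dot u|^2-V(u)\,dt .$$
The critical points of $\Phi_s$ are the solutions of \eqref{sys} with $\dot u(0)=\dot u(s)=0$. By reflection,
they correspond to the even $2s$-periodic solutions. A linear change of time identifies $E_s$ with $E=E_1$, and
then $\Phi_s=s\Psi_s$, where
$$\Psi_s(u)=\int_0^1\frac{|\dot u|^2}{2s^2}-V(u)\,dt .$$
We use both normalizations. Note that $\Psi_{s'}\le\Psi_s$ for $s\le s'$. In a suitable equivalent scalar
product, $\nabla\Psi_s$ is a compact perturbation of the identity.

Let $B$ be a symmetric matrix with $m_B$ frequencies, and let $Q_{B,s}$ be the functional $\Psi_s$ of the
potential $\frac12\langle Bx,x\rangle$. Take an orthonormal basis with $Be_j=\lambda_je_j$. The functions
$\cos(k\pi t)e_j$, $k\ge0$, form an orthogonal basis of $E$ which diagonalizes $Q_{B,s}$, and the sign of
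$Q_{B,s}$ on such a function is that of $(k\pi/s)^2-\lambda_j$. So the Morse index of $Q_{B,s}$ is
$$\ell_B(s)=\sum_\omega\lceil\omega s/\pi\rceil,$$
where $\omega$ runs over the frequencies of $B$. We call $s$ \emph{resonant for $B$} if $\omega s\in\pi\bN$ for
some frequency $\omega$. Let $\cR$ be the closed discrete set of the numbers which are resonant for $A$ or for
some $V''(p_i)$.

Let $E=E^-_s\oplus E^0_s\oplus E^+_s$ be the decomposition into the negative, null and positive spaces of
$Q_{A,s}$, and let $\Pi_s$ be the projection on $E_s^-$. Since $A$ is invertible, $E^0_s\ne0$ only if $s$ is
resonant for $A$.

\begin{Lemma}\label{infty}
For every $s_0>0$ there are $\nu,C>0$ such that, for all $s$ near $s_0$,
\begin{equation}\label{hyp}
\Psi_s'(v+w)(v-w)\le-\nu\|v+w\|^2+C\qquad(v\in E^-_{s_0},\ w\in E^+_{s_0}).
\end{equation}
If $s$ is not resonant for $A$, then the following statements hold.
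\begin{enumerate}
\item $\Psi_s$ satisfies (PS), and its critical points are bounded, locally uniformly in $s$.
\item For all sufficiently negative $t$, the map $\Pi_s:(E,\Psi_s^{<t})\to(E^-_s,E^-_s\setminus0)$ is well
defined and induces an isomorphism in homology. Thus $H_*(E,\Psi_s^{<t})$ is one-dimensional, lies in degree
$\ell_A(s)$, and is generated by any large ball in $E_s^-$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The quadratic part of $\Psi_s$ contributes $2Q_{A,s}(v)-2Q_{A,s}(w)$ to the left side of \eqref{hyp}. By
\eqref{W}, the rest is $o(\|v+w\|^2)$ at infinity. This gives \eqref{hyp}. In the non-resonant case
\eqref{hyp} bounds the critical points and the Palais--Smale sequences, and (1) follows.

For (2) take $s_0=s$ and consider the flow
\begin{equation}\label{flow}
\varphi^\gamma(v+w)=e^{\gamma}v+e^{-\gamma}w .
\end{equation}
By \eqref{hyp}, $\Psi_s$ strictly decreases along this flow outside some ball. Let $t$ be smaller than the
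infimum of $\Psi_s$ over this ball and over $E_s^+$. Then $\Psi_s^{<t}$ is a forward invariant subset of
$E\setminus E_s^+$, and the flow carries every compact subset of $E\setminus E^+_s$ into it. Hence the inclusion
$\Psi_s^{<t}\subset E\setminus E_s^+$ induces an isomorphism in homology.
\end{proof}

We call the levels $t$ chosen in this proof \emph{low}. They lie below all critical values.

\begin{Lemma}\label{local}
Let $p$ be an equilibrium and $B=V''(p)$.
\begin{enumerate}
\item If $s$ is not resonant for $B$, then $p$ is an isolated critical point of $\Psi_s$, and
$C_k(\Psi_s,p)\cong C_{k-\ell_B(s)+m_B}(-V,p)$.
\item If no point of $[s,s']$ is resonant for $B$ and $C_*(-V,p)\ne0$, then the map
$C_*(\Psi_s,p)\to C_*(\Psi_{s'},p)$ induced by inclusion is non-zero.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The kernel of $\Psi_s''(p)$ consists of the constant paths in $\ker B$. At a constant path $x$ the gradient
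of $\Psi_s$ is the constant $-V'(x)$. Hence $\Psi_s$ and $-V$ have the same Lyapunov--Schmidt reduction at $p$.
Apply Fact \ref{morse}(3) to both.

(2) Write $u=x+v+w$, where $x$ is constant, and $v$ and $w$ lie in the negative and positive spaces of
$Q_{B,s}$ on paths of mean zero. This decomposition is the same for $s$ and $s'$. By Taylor's formula,
$$\Psi_s(u)=-V(x)+Q_{B,s}(v)+Q_{B,s}(w)+o(\|v+w\|^2)\quad\text{as }u\to p,$$
and likewise for $s'$. So there is $k>1$ such that $G_+\ge\Psi_s\ge\Psi_{s'}\ge G_-$ near $p$, where
$$G_+=-V(x)-k^{-1}\|v\|^2+k\|w\|^2,\qquad G_-=-V(x)-k\|v\|^2+k^{-1}\|w\|^2 .$$
The maps $L_\lambda u=x+\lambda^{-1}v+\lambda w$, $1\le\lambda\le k$, are homeomorphisms fixing $p$. They
satisfy $G_-\circ L_\lambda\le G_+$, with equality for $\lambda=k$. Therefore inclusion induces an isomorphism
$C_*(G_+,p)\to C_*(G_-,p)$. These groups are a shift of $C_*(-V,p)\neq 0$, and the isomorphism factors through
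the map in question.
\end{proof}

\begin{Definition}
A number $s>0$ is \emph{quiet} if $s\notin\cR$ and all critical points of $\Phi_s$ are constant.
\end{Definition}

\begin{Lemma}\label{open}
The set of quiet numbers is open.
\end{Lemma}

\begin{proof}
Let $s_k\to s$, where $s$ is quiet, and let $u_k$ be a non-constant critical point of $\Psi_{s_k}$. By Lemma
\ref{infty}(1), a subsequence converges uniformly to a critical point of $\Psi_s$, that is, to an equilibrium
$p$. The functions $w_k=\dot u_k/\|\dot u_k\|_{C^1}$ satisfy $\ddot w_k=-s_k^2V''(u_k)w_k$ and
$w_k(0)=w_k(1)=0$. A subsequence converges in $C^1$ to a non-zero solution of $\ddot w=-s^2V''(p)w$,
$w(0)=w(1)=0$. Then $s\in\cR$, a contradiction.
\end{proof}

\section{Stretching and Gluing of Paths}\label{glue}

Paths can be concatenated only if their ends agree. The next lemma moves the $Z$-component of the initial point
to zero, and gains a multiple of $|y(0)|^2$, at a cost independent of the length of the path. Put
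$E_s^Y=\{u\in E_s:u(0)\in Y\}$.

\begin{Lemma}\label{stretch}
There is $\eps_0>0$ such that for each $\eps\in(0,\eps_0]$ there are $\mu,C>0$ with the following property. For
every $s\ge1$ there are linear maps $R_\theta:E_s\to E_{s+\theta\eps}$, $\theta\in[0,1]$, such that $R_0=Id$,
$R_1(E_s)\subset E^Y_{s+\eps}$, the map $(\theta,u)\mapsto R_\theta u\in E$ is continuous, and
\begin{equation}\label{R}
\Phi_{s+\theta\eps}(R_\theta u)\le\Phi_s(u)-\theta\mu|y(0)|^2+C .
\end{equation}
\end{Lemma}

\begin{proof}
Choose $\kappa>0$ such that all eigenvalues of $A$ have modulus at least $2\kappa^2$. Put
$b(z)=-\langle Az,z\rangle$, $\chi(t)=e^{-\kappa t}$, $I_s=\int_0^s\chi$ and $\eps_0=I_1/4$. Define
$$z_\theta=(1-\theta\chi)z,\quad u_\theta=y+z_\theta,\quad
\phi(t)=t+\theta\eps I_t/I_s,\quad R_\theta u=u_\theta\circ\phi^{-1}.$$
Only \eqref{R} requires proof. We have $\theta\eps\kappa\chi\le\dot\phi-1\le\theta\chi/4$ and
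$$\Phi_{s+\theta\eps}(R_\theta u)=\int_0^s\frac{|\dot u_\theta|^2}{2\dot\phi}-\dot\phi\,V(u_\theta)\,dt .$$
We compare this integrand with that of $\Phi_s(u)$.

Since $\dot z_\theta=(1-\theta\chi)\dot z+\theta\chi\,\kappa z$, convexity gives
$|\dot z_\theta|^2\le|\dot z|^2+\frac12\theta\chi\,b(z)$. Also
$\dot\phi\,b(z_\theta)\le(1-\frac34\theta\chi)b(z)$. So the quadratic terms in $z$ decrease by at least
$\frac18\theta\chi\,b(z)\ge\frac14\theta\chi\kappa^2|z|^2$. The quadratic terms in $y$ decrease by
$$(\dot\phi-1)\Big(\frac{|\dot y|^2}{2\dot\phi}+\frac12\langle Ay,y\rangle\Big)
\ge\theta\chi\,\eps\kappa\Big(\frac14|\dot y|^2+\kappa^2|y|^2\Big).$$
Finally, by \eqref{W}, for every $\eta>0$ there is $C'_\eta$ such that
$$|\dot\phi\,W(u_\theta)-W(u)|\le\theta\chi\,(\eta|u|^2+C_\eta').$$
Take $\eta=\min(\eps\kappa^3/2,\kappa^2/4)$. Then
$$\Phi_{s+\theta\eps}(R_\theta u)-\Phi_s(u)\le
-\theta\eps\kappa\int_0^s\chi\Big(\frac14|\dot y|^2+\frac{\kappa^2}2|y|^2\Big)dt+\frac{C'_\eta}{\kappa},$$
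and the Sobolev inequality on $[0,1]$ yields \eqref{R}.
\end{proof}

\begin{Lemma}\label{cut}
There are $K,l_0>0$ such that, for $0<l\le l_0$ and $\sigma>l$, the restriction
$r:E_\sigma\to E_{\sigma-l}$, $(ru)(t)=u(t+l)$, satisfies
$$\Phi_{\sigma-l}(ru)\le\Phi_\sigma(u)+2Kl\,|y(0)|^2+K .$$
\end{Lemma}

\begin{proof}
By \eqref{W} there is $K$ with $V(x)\le K(|y|^2+1)$. Moreover,
$\int_0^l|y|^2\le2l|y(0)|^2+2l^2\int_0^l|\dot y|^2$. If $l\le1$ and $4Kl^2\le1$, then the action of $u$ on
$[0,l]$ is at least $-2Kl|y(0)|^2-K$.
\end{proof}

We now define the minimax value attached to infinity. Let $s$ be non-resonant for $A$, let $t_0$ be low, and put
$$e_s=\Pi_s^*\iota_{E_s^-}\in H^{\ell_A(s)}(E,\Psi_s^{<t_0}),\qquad
c(s)=\sup\{t\ge t_0: e_s\text{ vanishes on }(\Psi_s^{<t},\Psi_s^{<t_0})\}.$$
This number is finite, because $\Psi_s$ is bounded above on $E_s^-$. By Fact \ref{morse}(1), it does not depend
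on $t_0$ and is a critical value of $\Psi_s$. The definition has two immediate consequences.
\begin{enumerate}
\item[(c1)] If $t>c(s)$, then a generator of $H_*(E,\Psi_s^{<t_0})$ is represented by a relative cycle supported
in $\Psi_s^{<t}$.
\item[(c2)] If $t_0\le t<c(s)$, then $e_s$ is the image of a class in $H^*(E,\Psi_s^{<t})$.
\end{enumerate}

\begin{Lemma}\label{mono}
Suppose that the quiet numbers are dense in $(0,\infty)$. Then $c(\cdot)$ is non-decreasing on the set of quiet
numbers. In particular, there is $c\in\bR$ such that $c(s)=c$ for all large quiet $s$.
\end{Lemma}

\begin{proof}
Fix $s_0>0$. We claim that there is $L$ such that
\begin{equation}\label{lip}
c(s)\le c(s')+L(s'-s)
\end{equation}
whenever $s\le s_0\le s'$ are close to $s_0$ and $s,s'$ are not resonant for $A$. For such numbers
$E_s^-=E_{s_0}^-$ and $E^-_{s'}=E^-_{s_0}\oplus E^0_{s_0}$. Let $g$ be the projection on $G=E^0_{s_0}$, and put
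$X_0=\ker g$. By \eqref{hyp}, the flow \eqref{flow} on $X_0$ satisfies
$$\Psi_s(\varphi^\gamma u)\le\Psi_s(u)-\nu e^{-2}\gamma\|u\|^2+C\gamma\qquad(0\le\gamma\le1).$$
On the other hand, $\Psi_s(u)-\Psi_{s'}(u)\le C_1(s'-s)\|u\|^2$. Taking $\gamma=C_1e^2(s'-s)/\nu$ we get, with
$L=CC_1e^2/\nu$,
\begin{equation}\label{comp}
\Psi_s(\varphi^\gamma u)\le\Psi_{s'}(u)+L(s'-s)\qquad(u\in X_0).
\end{equation}
Let $t<c(s)-L(s'-s)$ and let $t_0$ be very negative. Put
$$U_1=\Psi_{s'}^{<t},\qquad U_0=\Psi_{s'}^{<t_0}\setminus\ker\Pi_s,\qquad
\xi=\Pi_s^*\iota_{E_s^-}\in H^*(U_1,U_0).$$
By \eqref{comp}, $\varphi^\gamma$ maps $(U_1\cap X_0,U_0\cap X_0)$ into a pair on which $e_s$ vanishes. As
$\Pi_s\varphi^\gamma=e^\gamma\Pi_s$, the class $\xi$ vanishes on $(U_1\cap X_0,U_0\cap X_0)$. By Lemma
\ref{slice}, $g^*\iota_G\smile\xi=0$. Since $\Psi_{s'}$ is bounded below on $E^+_{s_0}$, we have
$\Psi_{s'}^{<t_0}\subset U_0\cup(U_1\setminus X_0)$. On $(U_1,\Psi_{s'}^{<t_0})$ the product is the restriction
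of $e_{s'}$, up to a non-zero scalar. Hence $c(s')\ge t$, which proves \eqref{lip}.

For quiet $s$ the value $c(s)$ lies in the finite set $\{-V(p_i)\}$. So \eqref{lip} gives $c(s)\le c(s')$ for
quiet $s,s'$ close enough to $s_0$ with $s\le s_0\le s'$. Now let $s_1<s_2$ be quiet, and let $s_0$ be the
supremum of the quiet $s\in[s_1,s_2]$ with $c(s)\ge c(s_1)$. The local statement at $s_0$, together with
density, shows first that $s_0=s_2$ and then that $c(s_2)\ge c(s_1)$.
\end{proof}

\begin{Proposition}\label{level}
Suppose that the quiet numbers are dense, and let $c$ be as in Lemma \ref{mono}. Then $-V(p)=c$ for every
equilibrium $p$ with $C_*(-V,p)\ne0$.
\end{Proposition}

\begin{proof}
Put $a=-V(p)$ and suppose that $a\ne c$. Choose $\delta>0$ such that distinct critical values of $V$ differ by
more than $2\delta$.

\smallskip\noindent\emph{Step 1: choice of the lengths.}
The numbers resonant for $V''(p)$ form finitely many arithmetic progressions. So there is $\eps\in(0,\eps_0]$
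such that there are arbitrarily distant intervals of length $3\eps$ containing none of them. Let $R=R_1$ and
$\mu$ be given by Lemma \ref{stretch} for this $\eps$. Choose $h\in(0,\eps_0]$ with $2h\le l_0$,
$4Kh\le\mu$, and $h\omega<\pi$ for all frequencies $\omega$ of $A$. Let $R'$ be the map $R_1$ of Lemma
\ref{stretch} with $h$ in place of $\eps$. Let $C\ge K$ be a constant for which \eqref{R} holds in both cases,
and put
$$D=2C+2+|a|\eps+2|c|h .$$

By Dirichlet's theorem on simultaneous approximation, there are arbitrarily large $\sigma_0$ lying within $h/4$
of $(\pi/\omega)\bN$ for every frequency $\omega$ of $A$. Choose quiet numbers
$\sigma_-\in(\sigma_0-h/2,\sigma_0-h/4)$ and $\sigma_+\in(\sigma_0+h/4,\sigma_0+h/2)$, and put
$\sigma=\sigma_++h$. Each of these progressions has exactly one point between $\sigma_-$ and $\sigma_+$. Taking
$\sigma_0$ large, we have
\begin{equation}\label{sigma}
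\ell_A(\sigma_+)=\ell_A(\sigma_-)+m,\qquad c(\sigma_\pm)=c,\qquad|c-a|\sigma>D .
\end{equation}

The quiet numbers form an open dense set. Hence there are arbitrarily large $s$ such that $s-\eps$, $s+\eps$ and
$s+\sigma$ are quiet and no point of $[s-\eps,s+\eps]$ is resonant for $V''(p)$. We take such an $s$, as large
as is needed below, and put
$$t_\pm=as+c\sigma\pm D=a(s+\sigma)+(c-a)\sigma\pm D .$$
The critical values of $\Phi_{s+\sigma}$ are the numbers $-(s+\sigma)V(p_i)$. By \eqref{sigma}, for large $s$
none of them lies in $[t_-,t_+]$. Therefore
\begin{equation}\label{zero}
H^*\big(\Phi_{s+\sigma}^{<t_+},\Phi_{s+\sigma}^{<t_-}\big)=0 .
\end{equation}

\smallskip\noindent\emph{Step 2: classes coming from $p$.}
Define subsets of $E_{s+\eps}$ by
$$\cA_1=\{\Phi_{s+\eps}<(a+\delta)(s+\eps)\},\qquad\cA_0=\{\Phi_{s+\eps}<a(s+\eps)-1\}.$$
By Fact \ref{morse}(1),(2) and Lemma \ref{local}(2), the identity of $E$ induces a non-zero map
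$$H_*\big(\Psi_{s-\eps}^{\le a},\Psi_{s-\eps}^{\le a-\delta}\big)\to H_*(\cA_1,\cA_0).$$
The map $R\circ R:E_{s-\eps}\to E_{s+\eps}$ is homotopic to the identity of $E$ as a map between these pairs.
Indeed, if $\Psi_{s'}(u)\le b$, then by \eqref{R}
$$\Psi_{s'+\eps}(R_\theta u)\le\Psi_{s'+\theta\eps}(R_\theta u)\le\frac{s'b+C}{s'+\theta\eps}=b+O(1/s'),$$
uniformly for bounded $b$. So $R_\theta\circ R_\theta$ is such a homotopy when $s$ is large. Apply $R$ to a
relative cycle whose class has non-zero image. We obtain a chain $\alpha$ in $E_s^Y$ and a class
$\beta\in H^*(\cA_1,\cA_0)$ such that $R_*\alpha$ is a relative cycle of $(\cA_1,\cA_0)$ and
\begin{equation}\label{alpha}
\begin{gathered}
\langle\beta,R_*\alpha\rangle\ne0,\\
\Phi_s\le a(s-\eps)+C\ \text{ on }|\alpha|,\qquad
\Phi_s\le(a-\delta)(s-\eps)+C\ \text{ on }|\partial\alpha| .
\end{gathered}
\end{equation}

\smallskip\noindent\emph{Step 3: classes coming from infinity.}
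Let $M$ be a large number, chosen after $\alpha$. By (c1), a generator of
$H_*(E_{\sigma_+},\Phi_{\sigma_+}^{<-M})$ is represented by a relative cycle $\zeta_0$ on which
$\Phi_{\sigma_+}<c\sigma_++1$. The chain $\zeta=R'_*\zeta_0$ lies in $E_\sigma^Y$, and
\begin{equation}\label{zeta}
\Phi_\sigma<c\sigma_++1+C\ \text{ on }|\zeta|,\qquad\Phi_\sigma<-M+C\ \text{ on }|\partial\zeta| .
\end{equation}
Put $\cB=\{\Phi_{\sigma_-}<c\sigma_--1\}$. By (c2), $e_{\sigma_-}$ is the image of a class
$\vartheta\in H^*(E_{\sigma_-},\cB)$. Since $\sigma-\sigma_-<2h$, Lemma \ref{cut} shows that the restriction
$r:E_\sigma\to E_{\sigma_-}$ satisfies
\begin{equation}\label{r}
\Phi_{\sigma_-}(ru)\le\Phi_\sigma(u)+\mu|y(0)|^2+C .
\end{equation}

\smallskip\noindent\emph{Step 4: an intersection number vanishes.}
On $E_s\times E_\sigma$ define
$$F(u_1,u_2)=\Phi_s(u_1)+\Phi_\sigma(u_2),\qquad\Gamma(u_1,u_2)=(Ru_1,ru_2).$$
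Running $u_1$ backwards and then $u_2$ forwards identifies the subspace $\cG=\{u_1(0)=u_2(0)\}$ with
$E_{s+\sigma}$, and $F|_\cG$ with $\Phi_{s+\sigma}$. On $\cG$ the boundary terms in \eqref{R} and \eqref{r}
cancel, so that
\begin{equation}\label{sum}
\Phi_{s+\eps}(Ru_1)+\Phi_{\sigma_-}(ru_2)\le F(u_1,u_2)+2C\quad\text{on }\cG .
\end{equation}
For $i=0,1$ put $O_i=(\cA_i\times E_{\sigma_-})\cup(E_{s+\eps}\times\cB)$. By excision, $\beta\times\vartheta$
extends to a class $\xi\in H^*(O_1,O_0)$. By the choice of $D$, and since $s$ is large,
$$t_-+2C\le\big(a(s+\eps)-1\big)+(c\sigma_--1),\qquad t_++2C\le(a+\delta)(s+\eps)+(c\sigma_--1).$$
Hence, by \eqref{sum}, $\Gamma$ maps $(\cG\cap F^{<t_+},\cG\cap F^{<t_-})$ into $(O_1,O_0)$. By \eqref{zero},
$\Gamma^*\xi$ vanishes on this pair.

Now apply Lemma \ref{slice} to $X=E_s^Y\times E_\sigma^Y$, to $g(u_1,u_2)=u_1(0)-u_2(0)\in Y$, and to
$$U_1=X\cap F^{<t_+}\cap\Gamma^{-1}(O_1),\qquad U_0=X\cap F^{<t_-}\cap\Gamma^{-1}(O_0).$$
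Here $X_0=X\cap\cG$, so we obtain $g^*\iota_Y\smile\Gamma^*\xi=0$.

By \eqref{alpha} and \eqref{zeta}, the chain $\alpha\times\zeta$ lies in $U_1$. For large $s$ and $M$ we have
$F<t_-$ on its boundary. Every point of $X_0\cap F^{<t_-}$ belongs to $U_0$, so this boundary lies in
$U_0\cup(U_1\setminus X_0)$. We may therefore evaluate the product on $\alpha\times\zeta$, which gives
\begin{equation}\label{number}
\big\langle\iota_Y\times\beta\times\vartheta,\ (\Lambda_1)_*(\alpha\times\zeta)\big\rangle=0,
\end{equation}
where
$$\Lambda_\theta(u_1,u_2)=\big(\theta u_1(0)-u_2(0),\,Ru_1,\,ru_2\big).$$
The pairing is taken in the product of the pairs $(Y,Y\setminus0)$, $(\cA_1,\cA_0)$ and $(E_{\sigma_-},\cB)$.

\smallskip\noindent\emph{Step 5: the same number is non-zero.}
For $\theta\in[0,1]$ the map $\Lambda_\theta$ sends $\alpha\times\zeta$ to a relative cycle of this product.
Indeed, on $|\partial\alpha|\times|\zeta|$ the second coordinate lies in $\cA_0$. If the first coordinate
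vanishes at a point of $|\alpha|\times|\partial\zeta|$, then $|u_2(0)|\le\rho:=\max_{|\alpha|}|u_1(0)|$. In that
case \eqref{zeta} and \eqref{r} give $\Phi_{\sigma_-}(ru_2)<-M+2C+\mu\rho^2$, so $ru_2\in\cB$ for large $M$.

Thus we may replace $\Lambda_1$ with $\Lambda_0$ in \eqref{number}. The left side becomes
$$\pm\langle\beta,R_*\alpha\rangle\,\langle\iota_Y\times\vartheta,\lambda_*\zeta_0\rangle,\qquad
\lambda(u)=\big(-(R'u)(0),\,rR'u\big).$$
The first factor is non-zero by \eqref{alpha}. For the second, note that the linear map $\lambda$ sends
$(E_{\sigma_+},\Phi_{\sigma_+}^{<-M})$ into $(Y,Y\setminus0)\times(E_{\sigma_-},\Phi_{\sigma_-}^{<-M+2C})$. On
the last pair $\vartheta$ restricts to $e_{\sigma_-}$. By Lemma \ref{infty}(2), the class of $\zeta_0$ is a
non-zero multiple of the class of a large ball in $E^-_{\sigma_+}$. So the second factor is a non-zero multiple
of the degree, on this ball, of the linear map
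$$(Id\times\Pi_{\sigma_-})\circ\lambda:\ E^-_{\sigma_+}\to Y\times E^-_{\sigma_-}.$$
This map has no zero on the boundary of the ball, since that boundary lies in $\Phi_{\sigma_+}^{<-M}$. Hence it
is injective. By \eqref{sigma} the two spaces have the same dimension, so the degree is $\pm1$. This
contradicts \eqref{number}.
\end{proof}

\section{Non-stationary Periodic Solutions}\label{results}

\subsection{Existence and Multiplicity}

Let $\cN(T)\in\bN\cup\{0,\infty\}$ be the number of $T$-periodic brake orbits of \eqref{sys}, counted up to
shifts in time.

\begin{Theorem}\label{main}
Let $V\in C^2(\bR^n,\bR)$ satisfy {\rm(V1)} and {\rm(V2)}. Assume that
\begin{enumerate}
\item[(a)] at least two equilibria are essential, or
\item[(b)] for some essential equilibrium $p$ the positive eigenvalues of $V''(p)$ and of $A$, counted with
multiplicity, are not the same.
\end{enumerate}
Then there are $0<\tau_1<\tau_2$ such that every $\tau\in(\tau_1,\tau_2)$ is the minimal period of a brake
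orbit of \eqref{sys}. Consequently
$$\cN(T)\ge\Big(\frac1{\tau_1}-\frac1{\tau_2}\Big)T-1\qquad\text{for all }T>0 .$$
In particular, \eqref{sys} has non-stationary $T$-periodic solutions for every large $T$.
\end{Theorem}

\begin{proof}
We first show that the quiet numbers are not dense. Suppose that they are. Fix a field and a quiet $s$. By
Proposition \ref{level} and Lemma \ref{local}(1), only one level of $\Psi_s$ carries non-zero critical groups.
By Fact \ref{morse}(1),(2) and the exact sequences of triples,
$$\bigoplus_{i=1}^qC_*(\Psi_s,p_i)\cong H_*(E,\Psi_s^{<t})\qquad\text{for low }t .$$
By Lemma \ref{infty}(2), exactly one equilibrium $p$ has $C_*(-V,p)\ne0$, and this space is one-dimensional,
say of degree $k$. By Fact \ref{morse}(4), $p$ is the only equilibrium with non-zero Brouwer index, so it does
not depend on the field. Thus $p$ is the only essential equilibrium, and (a) fails.

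Put $B=V''(p)$. Comparing degrees, we get $k+\ell_B(s)-m_B=\ell_A(s)$ for all quiet $s$. Small $s$ gives $k=m$.
Hence $\sum_\omega\lfloor\omega s/\pi\rfloor$ is the same for $B$ and for $A$, for all quiet $s$. Cancel the
common frequencies. If any remain, let $\omega$ be the largest of them. For quiet $s$ slightly greater than
$\pi/\omega$, one of the two remaining sums is positive and the other is zero. So no frequency remains, and (b)
fails too. This contradicts our assumption.

Since $\cR$ is closed and discrete, there is a compact interval $J\subset(0,\infty)$ of positive length which
contains neither quiet numbers nor points of $\cR$. Note that $s/k\notin\cR$ for $s\in J$ and $k\in\bN$. Put
$$J_k=\{s\in J: s/k\text{ is not quiet}\}.$$
These sets are closed by Lemma \ref{open}, and $J_1=J$. Let $s\in J_k$, and let $u$ be a non-constant critical
point of $\Phi_{s/k}$. It extends by reflection to a critical point of $\Phi_s$. So Lemma \ref{infty}(1) gives
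$\|V''(u(t))\|\le K_1$, with $K_1$ depending only on $J$. The function $w=\dot u$ solves $\ddot w=-V''(u)w$ and
vanishes at $0$ and $s/k$, so Wirtinger's inequality gives $(k\pi/s)^2\le K_1$. Hence only finitely many $J_k$
are non-empty.

Let $k$ be the largest index for which $J_k$ has an interior point. Choose an open interval $J'\subset J_k$
disjoint from all $J_{k'}$ with $k'>k$. Let $s\in J'$, and let $u$ be the brake orbit given by a non-constant
critical point of $\Phi_{s/k}$. The zeros of $\dot u$ are isolated and $u$ is symmetric about each of them. So
they are the multiples of the first positive zero, which equals $s/(kj)$ for some $j\in\bN$. Then
$s\in J_{kj}$, and therefore $j=1$. Every period of $u$ is a zero of $\dot u$. The number $s/k$ is not a period,
since otherwise $\dot u$ would vanish at $s/(2k)$. Thus the minimal period of $u$ is $2s/k$, and we may take
$(\tau_1,\tau_2)=\frac2kJ'$.

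Finally, each integer $l$ with $\tau_1<T/l<\tau_2$ yields a $T$-periodic brake orbit of minimal period $T/l$.
These orbits are distinct.
\end{proof}

\begin{Remark}
If \eqref{frr} holds for some $k$ and $T$, then (a) or (b) holds. Indeed,
$\sum_i\ind(-V',p_i)=\ind(-V',\infty)=\pm1$. If (a) and (b) fail, then exactly one equilibrium $p$ has non-zero
index, and $j_k(V''(p),T)=j_k(A,T)$ for all $k$ and $T$. The converse implication is false by Examples
\ref{exmorse} and \ref{exdeg}.
\end{Remark}

\begin{Remark}
Fix $T>0$. For every large prime $k$ there is an integer $l$, not divisible by $k$, with
$kT/l\in(\tau_1,\tau_2)$. So under the assumptions of Theorem \ref{main} the time-$T$ map of \eqref{sys} has
points of minimal period $k$ for all large primes $k$. This is the behaviour predicted by Abbondandolo's
conjecture.
\end{Remark}

\subsection{Prescribed Periods and Continuation}

The proof above does not locate the interval $(\tau_1,\tau_2)$. The next theorem gives a test for a prescribed
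period, and with it explicit periods for Morse potentials. It rests on the Leray--Schauder degree. As observed
in \cite{FRR}, this degree gives no information on the space of all periodic functions. It does give information
on the even ones. For $s\notin\cR$ put
$$d(s)=(-1)^{\ell_A(s)}-\sum_{i=1}^q(-1)^{\ell_{B_i}(s)-m_{B_i}}\,\ind(-V',p_i),\qquad B_i=V''(p_i).$$

\begin{Theorem}\label{cont}
Let $V$ satisfy {\rm(V1)} and {\rm(V2)}. Let $V_\lambda$, $\lambda\in\bR$, be potentials such that $V_0=V$ and
$V'_\lambda(x)$ is continuous in $(x,\lambda)$.
\begin{enumerate}
\item If $s\notin\cR$ and $d(s)\ne0$, then \eqref{sys} has a $2s$-periodic brake orbit. Moreover, each of
$E_s\times[0,\infty)$ and $E_s\times(-\infty,0]$ contains a closed connected set of solutions of
$$\ddot u=-V_\lambda'(u),\qquad\dot u(0)=\dot u(s)=0,$$
which contains a non-constant solution with $\lambda=0$, and which is unbounded or contains a point $(p_i,0)$.
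\item If $V$ is a Morse function, then $d(s)=1-q$ on an open interval which depends only on the frequencies of
$A,B_1,\dots,B_q$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) By (V2), the degree of $\nabla\Psi_s$ on a large ball is that of its linear part, namely
$(-1)^{\ell_A(s)}$. Remove small closed balls around the equilibria. By Lemma \ref{local}(1) and Fact
\ref{morse}(4), the degree on the remaining set is $d(s)$. The Leray--Schauder continuation principle gives the
assertion.

(2) Now $\ind(-V',p_i)=(-1)^{m_{B_i}}$. Let $\omega$ range over the frequencies of $A,B_1,\dots,B_q$, and choose
$h>0$ with $3h\omega<\pi$ for all $\omega$. By Dirichlet's theorem there is $s_0>2h$ lying within $h$ of
$(2\pi/\omega)\bN$ for all $\omega$. If $s\in(s_0-2h,s_0-h)$, then $s\notin\cR$ and all the numbers
$\lceil\omega s/\pi\rceil$ are even. Hence $d(s)=1-q$.
\end{proof}

Thus a Morse potential with $q\ge2$ has $T$-periodic brake orbits for all $T$ above a threshold which depends
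only on the frequencies.

\section{Illustration}\label{illu}

In the first two examples \eqref{frr} fails for all $k$ and $T$.

\begin{Example}\label{exmorse}
On $\bR^2$ let $U(x)=-\frac12(x_1^2+2x_2^2)-3e^{-|x|^2}$. It has five critical points. The origin has Hessian
$\diag(5,4)$, the points $(0,\pm\sqrt{\ln3})$ have Hessian $\diag(1,-4\ln3)$, and the points
$(\pm\sqrt{\ln6},0)$ are non-degenerate maxima. Let $\psi$ be a diffeomorphism which is the identity outside a
small disc around $0$, with $\psi(0)=0$ and $\psi'(0)=\diag(1/\sqrt5,1/2)$. Put $V=U\circ\psi$, so that
$V''(0)=Id$. The two saddles cancel the origin in \eqref{frr}, and both sides are zero. Theorem \ref{main}
applies because all five equilibria are essential. Moreover, $d(s)=-4$ for $\pi<s<2\pi$. So there is a
$T$-periodic brake orbit for every $T>2\pi$ with $T\ne4\pi$.
\end{Example}

\begin{Example}\label{exdeg}
On $\bR\times\bR^{n-1}$ let $V(x,y)=f(x)+\frac12|y|^2+U(x,y)$, where $f'(x)=x^3(1-x^2)/(1+x^4)$. Let $U$ be any
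$C^2$ coupling with sublinear gradient which vanishes near $(0,0)$ and $(\pm1,0)$ and creates no further
equilibria. The three equilibria are essential and have the same frequencies as $A$. Hence \eqref{frr} never
holds, and $d(s)=0$ for all $s\notin\cR$. Theorem \ref{main} applies nevertheless.
\end{Example}

The next two examples show that Theorem \ref{main} is sharp.

\begin{Example}
For every invertible symmetric $A$, the potential $\frac12\langle Ax,x\rangle$ has one essential equilibrium,
with the frequencies of $A$. It has a non-stationary $T$-periodic solution only if $T\in(2\pi/\omega)\bN$ for a
frequency $\omega$. So the case excluded by (a) and (b) has to be excluded.

The word ``essential'' cannot be dropped from (a). Let $f\in C^2(\bR)$ satisfy $zf'(z)\ge0$ for all $z$ and
$f'(z)=z$ for large $|z|$, and let $f'$ have any finite number of zeros. Subtract $f(z)$, in a new variable $z$,
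from the quadratic potential above. A periodic solution of $\ddot z=f'(z)$ satisfies
$\int\dot z^2=-\int zf'(z)\le0$, so it is constant. The new system has as many equilibria as we wish, and no new
periods of non-stationary solutions.
\end{Example}

\begin{Example}
Let $n=1$ and $V(x)=\frac12x^2+\sqrt{1+x^2}$, so that (b) holds. The quotient $V'(x)/x$ decreases strictly from
$2$ to $1$ as $|x|$ grows. Hence the minimal period increases strictly with the amplitude, from $\sqrt2\pi$ to
$2\pi$, and
$$\cN(T)=\frac{\sqrt2-1}{2\pi}\,T+O(1).$$
Here every non-stationary solution is a brake orbit up to a shift. Adding $-\frac12|z|^2$ in further variables,
we see that the linear rate is optimal in every dimension.
\end{Example}

The last example shows that Theorems 5.2.1 and 5.2.2 of \cite{FRR} do not hold as stated when $A$ is singular.
Their proofs use a condition on second derivatives at infinity, called (F.4) there, which does not follow from
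the assumed behaviour of $V'$.

\begin{Example}\label{singular}
For small $\eps>0$ define on $\bR^2$
$$V(x,y)=2\sqrt{1+y^2}+\frac{\eps y^2}{1+y^2}\arctan x-\frac{\eps^2}{\sqrt{1+x^2}} .$$
Then $V_y=b(x,y)\,y$, and
$$V_x=\frac{\eps}{1+x^2}\Big(\frac{y^2}{1+y^2}+\frac{\eps x}{\sqrt{1+x^2}}\Big),\qquad
b=\frac2{\sqrt{1+y^2}}+\frac{2\eps\arctan x}{(1+y^2)^2}>0 .$$
The gradient is bounded, so $A=0$. The origin is the only equilibrium, and $V''(0)=\diag(\eps^2,2)$. For
$T=2\pi$ no number $k^2$, $k\ge1$, is an eigenvalue of $A$ or of $V''(0)$. For $k=1$ the two sides of \eqref{frr}
are $0$ and $1$. So the hypotheses of \cite{FRR} are satisfied.

Let $(x,y)$ be a $2\pi$-periodic solution. Since $|\ddot x|\le2\eps$, the oscillation of $x$ is $O(\eps)$, and
$1+x(t)^2$ varies by a factor of at most $2$. The identity $\int_0^{2\pi}V_x\,dt=0$ then gives
$$\int_0^{2\pi}\frac{y^2}{1+y^2}\,dt\le4\pi\eps .$$
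The functions $\ddot y$ and $\dot y$ are bounded independently of $\eps$ and of the solution. Hence
$\max|y|\to0$ as $\eps\to0$, uniformly over all such solutions. For small $\eps$ we therefore have $1<b<4$ along
the solution. Since $1$ and $4$ are consecutive eigenvalues of $-d^2/dt^2$ on $2\pi$-periodic functions, the
equation $\ddot y+by=0$ forces $y\equiv0$. Then $\ddot x+b_1x=0$ with $0<b_1=\eps^2(1+x^2)^{-3/2}<1$, and in the
same way $x\equiv0$. So there is no non-stationary $2\pi$-periodic solution.
\end{Example}

This example concerns a single period. We do not know whether Theorem \ref{main} remains true for singular $A$.

\end{document}
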